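# A Short Proof of Near-Linear-Time Edge Connectivity Augmentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cen, Li and Panigrahi showed that edge connectivity augmentation can be solved in $\tilde O(m)$ time, by computing all extreme sets of a graph in that time. We give a much shorter proof. A depth-first search of a random subgraph orders the vertices so that any given near-minimum cut is an interval with constant probability. One inequality then narrows the extreme intervals of an order to $2n$ candidates. Apart from textbook data structures, the extreme sets algorithm uses only Karger's minimum cut algorithm and its tree sampling step. We also prove the reduction from augmentation to extreme sets, in a form that needs no cactus construction.

## 1. Introduction

Let $G=(V,E,w)$ be an undirected graph with $n$ vertices and $m$ edges, and let $\tau$ be a target connectivity. The weights and $\tau$ are positive integers bounded by a polynomial in $n$. The *edge connectivity augmentation* problem asks for new integer-weighted edges of minimum total weight whose addition gives every cut value at least $\tau$.

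In the related *splitting-off* problem of Lovász [16], a vertex $s$ has even weighted degree, and the minimum value of a cut separating two other vertices is $\tau\ge2$. We must pair up the units of edge weight at $s$ and replace each pair $us,sv$ by $uv$, so that the resulting graph on $V\setminus\{s\}$ is $\tau$-edge-connected.

We write $\tilde O(m)$ for $(m+n)\log^{O(1)}n$. "Whp" means with probability at least $1-n^{-c}$, for any chosen constant $c$.

**Theorem A** (Cen, Li and Panigrahi [5]). *Edge connectivity augmentation and splitting-off can be solved whp in $\tilde O(m)$ time.*

For disjoint $A,B\subseteq V$, let $w(A,B)$ be the total weight of the edges between them. The *value* of a set $X$ is $d(X)=w(X,V\setminus X)$. A nonempty set $X\subseteq V$ is *extreme* if $d(Y)>d(X)$ for every nonempty $Y\subsetneq X$. The extreme sets form a laminar family, and the core of Theorem A is the following result.

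**Theorem B** ([5]). *The extreme sets, their values and their inclusion forest can be computed whp in $\tilde O(m)$ time.*

### Previous results

Watanabe and Nakamura [20] gave the first polynomial algorithm for augmentation, and Frank [8] gave the first strongly polynomial one. Benczúr and Karger [1] reached $\tilde O(n^2)$ time. Cen, Li and Panigrahi [4] reduced the problem to polylogarithmically many maximum flows, which now gives $m^{1+o(1)}$ time [6]. They also showed that Theorem B implies Theorem A [4, Theorem 1.5]. Their later paper [5] proves Theorem B and cites that reduction. I know of no other proof of the $\tilde O(m)$ bound.

### What is new

The contribution is a new proof of both theorems, at full strength. It keeps two ideas from [5]: treat cut values in geometrically increasing ranges, and use a tree packing in each range. The rest is replaced as follows.

| In [5] | Here |
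|---|---|
| Centroid decomposition, then a random reduction from trees to spiders | One depth-first search of a random subgraph (Lemmas 2 and 3) |
| Separate algorithms for four shapes of sets, using partners and bottlenecks | One inequality for intervals (Lemma 4) |
| Merging laminar families with boughs and dynamic trees | Containment tests (Lemma 5) |
| Recursion on canonical partitions, Steiner sparsification, non-spanning trees | Two contracted graphs per range, and ordinary spanning trees (Lemma 6) |

Sections 2–5 prove Theorem B. A reader who accepts the reduction of [4], as [5] does, may stop there. Section 6 proves the reduction as well. It follows [1, 4], except that a random matching replaces the cactus algorithm of Karger and Panigrahi [15]. No result of [1], [4] or [5] is assumed.

Several ingredients have precedents. Gholami and Hajiaghayi [10, Section 11] use sampling to expose an optimal cut as a two-edge cut of a sparse graph, and Lemma 3 uses the same principle. Sorting children by lowpoint goes back to Hopcroft and Tarjan [11]. The sweep in Lemma 4 is standard in minimum cut algorithms [14, 2]. Choosing a vertex from each minimal set of small value, as in Section 5, is standard in source location [17].

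## 2. Preliminaries

We use two results of Karger [14].

**(K1)** A minimum cut can be found whp in $\tilde O(m)$ time.

**(K2)** Given a connected graph with minimum cut value $\lambda$, one can sample a spanning tree in $\tilde O(m)$ time with the following property. Each fixed cut of value at most $1.1\lambda$ contains at most two tree edges with probability at least $1/5$.

Statement (K2) is [14, Lemma 2.3 and Theorem 4.1] with adjusted constants, so we recall the calculation. Karger's sampled skeleton [13] has minimum cut $\lambda'=O(\log n)$ and preserves all cut values, up to a common scale, within a factor $1\pm\frac1{20}$. This holds with probability at least $4/5$. The fixed cut then has at most $1.25\lambda'$ skeleton edges. Gabow's algorithm [9] finds $\lambda'$ spanning trees that use each skeleton edge at most twice. A random one of them contains at least one cut edge, and at most $2.5$ on average. It therefore contains at most two with probability at least $1/4$.

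"Whp" always refers to the original $n$; on smaller graphs we repeat (K1) $O(\log n)$ times. Any run that exceeds its time bound is aborted.

For $Z\subseteq W\subseteq V$, counting edges gives

$$d(W)-d(W\setminus Z)=w(Z,V\setminus W)-w(Z,W\setminus Z).\tag{1}$$

Hence a nonempty set $X$ is extreme if and only if

$$w(Z,X\setminus Z)>w(Z,V\setminus X)\qquad\text{for all }\emptyset\ne Z\subsetneq X.\tag{2}$$

Say that $W$ *splits* $X$ if $\emptyset\neq W\cap X\ne X$. We need four elementary facts.

**Lemma 1.**

- (a) *Every nonempty set $W$ contains an extreme set whose value is the minimum over all nonempty subsets of $W$.*
- (b) *If $W$ splits an extreme set $X$, then $d(W\setminus X)<d(W)$.*
- (c) *Any two extreme sets are disjoint or nested. Hence there are fewer than $2n$ of them.*
- (d) *If $X$ is extreme and $X\subsetneq S$, then $X$ lies on one side of every minimum cut of $G[S]$.*

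*Proof.* (a) Among the nonempty subsets of minimum value, take a smallest one.

(b) Put $Z=W\cap X$. By (1) and (2),
$$d(W)-d(W\setminus X)\ge w(Z,X\setminus Z)-w(Z,V\setminus X)>0.$$

(c) Suppose extreme sets $W$ and $X$ are neither disjoint nor nested. By (b), $W\setminus X$ is a nonempty proper subset of $W$ of smaller value, a contradiction.

(d) By (2), $X$ is also extreme in $G[S]$. Suppose a cut of $G[S]$ separates two vertices of $X$. Since $X\ne S$, one side $W$ is not contained in $X$. By (b) applied in $G[S]$, the set $W\setminus X$ defines a cheaper cut. ∎

## 3. Near-minimum cuts are intervals of a random order

An *interval* of a vertex order is a set of consecutive vertices.

**Lemma 2.** *Let $H$ be a connected multigraph with a vertex $r$. In near-linear time one can order its vertices so that a nonempty set $X\not\ni r$ is an interval whenever $H[X]$ and $H-X$ are connected and at most two edges leave $X$.*

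*Proof.* Take a depth-first search tree rooted at $r$. Every edge of $H$ joins an ancestor to a descendant. Let $D_v$ be the set of descendants of $v$, including $v$. Let $\mathrm{low}(v)$ be the least depth of an endpoint of an edge incident to $D_v$. Sort the children of each vertex by nonincreasing $\mathrm{low}$, and output the preorder. Each $D_v$ is an interval.

Let $u$ be the first vertex of $X$ that the search discovers. Since $H[X]$ is connected, $X\subseteq D_u$. If $X=D_u$, we are done. Otherwise, one edge leaving $X$ is the tree edge above $u$, and the other is a tree edge inside $D_u$. The latter joins some $x\in X$ to a child $v$ of $x$, and $X=D_u\setminus D_v$.

Since $H-X$ is connected, some edge joins $D_v$ to a vertex outside $D_u$. That vertex must be a proper ancestor of $u$. So every vertex $y$ on the tree path from $u$ to $v$ has $\mathrm{low}(y)<\mathrm{depth}(u)$.

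Now let $z$ be a vertex off this path whose parent lies on the path from $u$ to $x$. Then $D_z\subseteq X\setminus\{u,x\}$. So no edge incident to $D_z$ leaves $X$, and $\mathrm{low}(z)\ge\mathrm{depth}(u)$.

Thus the path from $u$ to $v$ always steps to the last child. So $D_v$ is a final segment of $D_u$, and $X$ is an interval. ∎

**Lemma 3.** *Suppose we are given $k\ge 1$, a graph whose cuts all have value at least $k$, and a vertex $r$. In $\tilde O(m)$ time one can sample a vertex order in which each fixed nonempty set $X\not\ni r$ with $d(X)\le1.1k$ is an interval with probability at least $1/60$.*

*Proof.* Sample a tree $T$ by (K2). Form a set $Q$ by taking each edge $e$ independently with probability $\min\{1,w(e)/(2k)\}$. Apply Lemma 2 to the unweighted graph $H=T\cup Q$.

With probability at least $1/5$, at most two edges of $T$ leave $X$. Fix such a $T$. By the union bound, with probability at least $1-0.55=0.45$ no edge of $Q$ leaves $X$. It remains to see that both sides of the cut are connected in $H$.

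If one tree edge leaves $X$, both sides are already connected in $T$. If two do, deleting them breaks $T$ into a middle piece $M$ and two outer pieces $A$ and $B$. The sides of the cut are $M$ and $A\cup B$, so it suffices that $Q$ contains an edge between $A$ and $B$. We have
$$2\,w(A,B)=d(A)+d(B)-d(A\cup B)\ge 2k-1.1k=0.9k.$$
So $Q$ contains such an edge with probability at least $1-e^{-0.225}>0.2$. These edges do not cross the cut, so they are sampled independently of the cut edges.

The overall probability is at least $0.2\cdot0.45\cdot0.2>1/60$. ∎

## 4. Finding the extreme intervals

**Lemma 4.** *Given an order $v_1,\dots,v_n$ of $V$, one can list in $\tilde O(m)$ time at most $2n$ intervals, with their values, that include every extreme interval.*

*Proof.* Number the *gaps* of the order $0,\dots,n$, where gap $i$ has $i$ vertices before it. For $i\ne j$, let $c(i,j)$ be the value of the interval between gaps $i$ and $j$. Define
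$$\mu(i)=\min_{j\ne i}c(i,j).$$
We claim that if the interval $X$ between gaps $a<b$ is extreme, then

$$\mu(i)>\max\{\mu(a),\mu(b)\}\qquad\text{for all }a<i<b.\tag{3}$$

Choose $j$ with $\mu(i)=c(i,j)$, and let $W$ be the interval between $i$ and $j$.

- If $a\le j\le b$, then $W$ is a nonempty proper subset of $X$. So $\mu(i)>c(a,b)$, which gives (3).
- Otherwise, both $W$ and $V\setminus W$ split $X$. Removing $X$ from these two sets leaves sets of values $c(a,j)$ and $c(b,j)$, in some order. By Lemma 1(b), both values are less than $\mu(i)$, which again gives (3).

For each gap $g$ and each direction, find the nearest other gap $h$ in that direction with $\mu(h)\le\mu(g)$. If there is one, list the interval between $g$ and $h$. By (3), an extreme interval is listed from whichever end has the larger $\mu$, and from both ends in a tie. Given $\mu$, two passes with a stack produce the list.

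To compute $\mu$, sweep $i$ from $0$ to $n$, keeping the array $c(i,\cdot)$ in a segment tree with range addition and range minimum. An edge $v_pv_q$ with $p<q$ contributes to $c(i,j)$ when exactly one of $i,j$ lies in $[p,q-1]$. So it adds its weight either on that range or on its complement, and it switches only twice during the sweep. This takes $O(m+n)$ segment tree operations. A second sweep reads off the values of the listed intervals. ∎

Let $\mathcal E_k$ be the family of extreme sets of value less than $k$. False candidates can be removed without looking at the graph.

**Lemma 5.** *Suppose we are given a list of $\tilde O(n)$ nonempty sets with their values, each set given as an interval in one of $\log^{O(1)}n$ orders of $V$. If the list includes $\mathcal E_k$, then $\mathcal E_k$ and its inclusion forest can be computed in $\tilde O(n)$ time.*

*Proof.* Discard the sets of value at least $k$. Rank the rest by increasing value, breaking ties by increasing size and then arbitrarily. Delete every entry that contains an entry of lower rank.

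The first copy of an extreme set survives, since its nonempty proper subsets have larger values. A non-extreme entry is deleted. Indeed, by Lemma 1(a) it properly contains an extreme set of no greater value, and that set is listed. So exactly one copy of each member of $\mathcal E_k$ survives.

To implement this, compute the first and last positions $\ell_\pi(Y)$ and $h_\pi(Y)$ of every entry $Y$ in every order $\pi$. Each is a range minimum or maximum query over the order in which $Y$ is an interval. Now $Y$ is contained in the interval $[a,b]$ of $\pi$ exactly when $a\le \ell_\pi(Y)$ and $h_\pi(Y)\le b$.

So finding the lowest-ranked entry inside a given interval is an orthogonal range query, which a range tree answers in polylogarithmic time. The parent of a survivor $Y$ is the smallest survivor that contains $Y$ and is larger than $Y$. It is found by one more orthogonal range query per order. ∎

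## 5. Proof of Theorem B

The extreme sets of value $0$ are the connected components. So we start with $k=1$ and with $\mathcal E_1$ represented by intervals of one order. We repeat the following phase until $k$ exceeds the total edge weight.

> **Phase** (given $\mathcal E_k$).
>
> 1. Let $S_1,\dots,S_t$ be the inclusion-minimal members of $\mathcal E_k$. Choose $x_i,y_i\in S_i$ on opposite sides of a minimum cut of $G[S_i]$. If $|S_i|=1$, let both be its only vertex. Put $R_1=\{x_1,\dots,x_t\}$ and $R_2=\{y_1,\dots,y_t\}$.
> 2. For each $R\in\{R_1,R_2\}$ with $R\neq V$, contract $R$ to one vertex $r$. Draw $\Theta(\log n)$ independent orders of the contracted graph by Lemma 3. Expand $r$ to turn them into orders of $V$.
> 3. Put $k'=\lfloor1.1k\rfloor+1$. Apply Lemma 4 in $G$ to each new order. Apply Lemma 5, with threshold $k'$, to the resulting intervals together with $\mathcal E_k$. Set $k\leftarrow k'$.

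**Lemma 6.** *Every cut of either contracted graph has value at least $k$. Every extreme set $X$ with $d(X)\ge k$ is disjoint from $R_1$ or from $R_2$.*

*Proof.* By Lemma 1(a), a nonempty set of value less than $k$ contains some $S_i$, so it meets both $R_1$ and $R_2$. Applying this to the side of a cut that avoids $r$ proves the first claim.

The second claim is clear if $X$ meets no $S_i$. Suppose $X$ meets $S_i$. The two sets are nested by Lemma 1(c), and $d(S_i)<d(X)$, so $X\subsetneq S_i$. By Lemma 1(d), $X$ misses $x_i$ or $y_i$. The sets $S_1,\dots,S_t$ are pairwise disjoint by Lemma 1(c), so $X$ misses all of $R_1$ or all of $R_2$. ∎

Now let $X$ be extreme with $k\le d(X)\le1.1k$. By Lemma 6, it appears with the same value in one of the contracted graphs, where it avoids $r$, and Lemma 3 applies to that graph. So whp $X$ is an interval in one of the new orders, and then Lemma 4 lists it. A union bound over fewer than $2n$ extreme sets shows that whp the phase computes $\mathcal E_{k'}$.

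The weights are polynomially bounded, so there are $O(\log n)$ phases and $O(\log^2n)$ orders in all. Step 1 takes $\tilde O(m)$ time by (K1), because the graphs $G[S_i]$ are disjoint. Steps 2 and 3 take $\tilde O(m)$ time by Lemmas 3–5. This proves Theorem B. ∎

## 6. Proof of Theorem A

This section proves the known reduction to extreme sets. The budgets below are due to Cai and Sun [3] and Frank [8], the chains to Benczúr and Karger [1], and their lazy simulation to [4]. From here on, *extreme set* means an extreme set other than $V$.

If $\tau=1$, an optimal augmentation joins the components in a path. So let $\tau\ge2$. A *budget* is a function $b:V\to\mathbb Z_{\ge0}$ such that $b(V)$ is even and

$$d(Y)+b(Y)\ge\tau\qquad\text{for all }\emptyset\ne Y\subsetneq V,\tag{4}$$

where $b(Y)=\sum_{v\in Y}b(v)$. By Lemma 1(a), it suffices to check (4) for extreme sets. We *pay* for a new unit edge by decreasing $b$ by one at each endpoint, keeping $b\ge0$.

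**Proposition 7.** *Given a budget, one can find whp in $\tilde O(m)$ time $O(n)$ weighted edges that the budget can pay for and whose addition makes $G$ $\tau$-edge-connected.*

*Proof of Theorem A from Proposition 7.* For augmentation, start with $b=0$ and visit the extreme sets bottom-up. Whenever $d(X)+b(X)<\tau$, raise $b$ at one vertex of $X$ to reach equality. Afterwards (4) holds.

The maximal sets at which a raise occurred are disjoint, contain the support of $b$, and satisfy $b(X)=\tau-d(X)$. Any solution adds weight at least $\tau-d(X)$ across each of them, and an edge leaves at most two of them. So any solution has weight at least $\lceil b(V)/2\rceil$. If $b(V)$ is odd, add one unit to $b$ anywhere. Proposition 7 then gives a solution that meets the lower bound.

For splitting-off, $b(v)=w(\{s\},\{v\})$ is a budget for $G-s$. Here $\tau$ can be computed as the minimum of $d_{G-s}(X)+b(X)$ over the extreme sets of $G-s$. Apply Proposition 7 and pair the unused units arbitrarily, discarding loops. ∎

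It remains to prove Proposition 7. We first raise the connectivity to $\tau-1$, and then to $\tau$.

### 6.1 Chains

Suppose the minimum cut value is $\lambda\le\tau-2$. Among the extreme sets of value at most $\tau-2$, call the maximal ones *blocks*. Every extreme set of value $\lambda$ is a block, so each side of a minimum cut contains a block of value $\lambda$. We can therefore list the blocks as $X_1,\dots,X_p$, with $p\ge2$ and $d(X_1)=d(X_p)=\lambda$.

A *round* adds and pays for a *chain* of unit edges $e_1,\dots,e_{p-1}$, where $e_i$ joins $X_i$ to $X_{i+1}$. This is possible because $b(X_i)\ge2$ by (4). Primes denote the state after the round.

**Lemma 8.** *Every extreme set of $G'$ is extreme in $G$. The function $b'$ is a budget for $G'$. The minimum cut value of $G'$ is $\lambda+1$.*

*Proof.* Let $Y$ be extreme in $G'$. We first show that no chain edge has both ends in $Y$. Otherwise, let $e_i,\dots,e_{j-1}$ be a maximal run of consecutive chain edges inside $Y$.

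Put $Z=X_i\cap Y$, a nonempty proper subset of $Y$. If $Z\ne X_i$, then (2) for $Y$ in $G'$ and for $X_i$ in $G$ gives
$$w'(Z,Y\setminus Z)>w'(Z,V\setminus Y)\ge w(Z,X_i\setminus Z)>w(Z,V\setminus X_i)\ge w(Z,Y\setminus Z).$$
By integrality, two chain edges join $Z$ to $Y\setminus Z$. They must be $e_{i-1}$ and $e_i$, contradicting maximality of the run. So $X_i\subsetneq Y$, and likewise $X_j\subsetneq Y$. Consequently $e_{i-1}$ leaves $Y$ if $i>1$, and $e_j$ leaves $Y$ if $j<p$.

Suppose $i>1$ and $j<p$. Let $X\subseteq Y$ be given by Lemma 1(a) in $G$. Then $d(X)\le d(X_i)\le\tau-2$, so $X$ lies in one block and $X\ne Y$. But $d'(X)\le d(X)+2\le d(Y)+2\le d'(Y)$, contradicting that $Y$ is extreme in $G'$.

Otherwise, by symmetry, $i=1$. Then $d'(Y)<d'(X_1)=\lambda+1$, so $d(Y)=\lambda$ and no chain edge leaves $Y$. Hence $j=p$, and $Y$ meets every block. But $V\setminus Y$ is a side of a minimum cut of $G$, so it contains a block, a contradiction.

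So no chain edge lies inside $Y$. This gives $d'(Y)+b'(Y)=d(Y)+b(Y)\ge\tau$, so $b'$ is a budget. Removing the chain leaves the left side of (2) for $Y$ unchanged and cannot increase the right side, so $Y$ is extreme in $G$. Finally, either $d(Y)>\lambda$, or $Y$ is a block and gains an edge. Thus $d'(Y)\ge\lambda+1$ for every extreme $Y$ of $G'$, while $d'(X_1)=\lambda+1$. By Lemma 1(a), the new minimum cut value is $\lambda+1$. ∎

### 6.2 Running all rounds in $\tilde O(n)$ time

We need $\tau-1-\lambda$ rounds, so we reuse each chain edge for as long as possible.

**Blocks.** Values only grow, and by Lemma 8 no new extreme set appears. So every block is a node of the original forest. By Lemma 1(a), a node is currently extreme exactly when its value is less than that of each proper descendant.

A block remains a block until it stops being extreme or its value exceeds $\tau-2$. We then replace it, at its place in the list, by its maximal descendants that are extreme and have value at most $\tau-2$. A downward search finds them, and all such searches together visit $O(n)$ nodes.

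An end block gains exactly one per round, so it keeps the minimum cut value. If it is replaced while rounds remain, one of its replacements has that value by Lemma 1(a). We put that one at the end.

**Events.** Each block chooses its one or two chain endpoints, called its *ports*, so that $b$ can pay for them. The two ports may coincide. To find ports, we keep the vertices with $b>0$ in a search tree, in the leaf order of the forest.

A block keeps its ports until its next *event*: either it stops being a block, or $b$ cannot pay for these ports for another round. In the second case some $b(v)$ has just decreased to $1$ or $0$. So there are $O(n)$ events in total.

**Scheduling.** Within a block, $t$ rounds have the following effect for each port. They decrease $b$ at the port by $t$, and they add $t$ to the value of every node on the path from the port up to the block. Other blocks have no effect on this subtree. Path additions and subtree minima take $O(\log^2n)$ time with a heavy-path decomposition and a segment tree.

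No descendant gains value faster than its block, so an event condition that holds after $t$ rounds also holds for all larger $t$. We can therefore find a block's next event by binary search on $t$, applying and undoing the additions.

We process events in time order from a priority queue. At an event, we apply the block's pending rounds, replace the block if necessary, choose new ports, and schedule the next events. Only chain edges at that place in the list change, so $O(n)$ chain edges are created in total. After the last round, we apply all pending rounds and output each edge with weight equal to the number of rounds in which it was used. The total time is $\tilde O(n)$.

### 6.3 The last unit

The minimum cut value is now at least $\tau-1\ge1$, and the remaining $b$ is a budget. If the value is at least $\tau$, we are done. Otherwise we use two classical facts, both only in the analysis.

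- Every connected graph has a vertex order in which each minimum cut has a side that is an interval. Such an order is obtained from an Euler tour of the cactus of Dinitz, Karzanov and Lomonosov [7]; see also [18].
- Take a uniformly random perfect matching of $\{1,\dots,2N\}$. The probability that no nonempty proper interval is matched within itself tends to $1/e$ [12, 19]. It is positive for every $N$ (match $i$ with $i+N$), so it is bounded below by a positive constant.

Put a token on each vertex with $b(v)>0$. If their number is odd, put a second token on a vertex with $b(v)\ge2$, which exists because $b(V)$ is even. Match the tokens uniformly at random and add the corresponding unit edges, discarding loops. The budget pays for these edges.

By (4), each side of each minimum cut holds a token. List the tokens in the order given by the first fact. If some minimum cut gains no edge, then a nonempty proper interval of tokens is matched within itself. By the second fact, with constant probability this does not happen, and the graph becomes $\tau$-edge-connected.

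We make $O(\log n)$ independent attempts and test each with (K1). This proves Proposition 7 and Theorem A. ∎
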